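# A short proof of the character identities for Arthur packets of p-adic G₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takanashi recently constructed the non-tempered Arthur packets of $p$-adic $G_2$. He proved their ordinary and triality-twisted character identities by identifying the packets of $G_2$ and $\mathrm{PGSO}_8$ family by family. We give a shorter proof from the same tempered theorem. A single sign treats all co-tempered parameters at once, and triality itself recognizes the required packets of $\mathrm{PGSO}_8$. The remaining parameters reduce to the relation $\mathbf 1=\mathrm{Ind}-\mathrm{St}$ for $\mathrm{PGL}_2$.

## 1. Introduction

### 1.1. Known results

Let $F$ be a $p$-adic field. Gan and Savin [GS2] constructed the local Langlands correspondence for $G_2(F)$, and Takanashi [T1] proved the tempered character identities. Some non-tempered packets had been built by theta correspondences [HMS, GGJ, GG]. The unipotent ABV-packets were computed in [CFZ], where the character identities are conjectured.

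The general non-tempered theorem is due to Takanashi [T2], and we know of no other proof. Like [T1, T2], we assume the twisted weighted fundamental lemma. It enters only through the results quoted in §2.

### 1.2. Statement

Let $G=G_2$ and $G'=\mathrm{PGSO}_8$, both split. The pinned automorphisms of $G'$ form a group $\mathfrak S_3=\langle\theta,\theta_0\rangle$, where $\theta$ has order 3 and $\theta_0$ comes from $\mathrm O_8$. The fixed group in $\widehat G'=\mathrm{Spin}_8(\mathbb C)$ is $\widehat G$. We identify virtual representations with their characters.

Call an irreducible representation $\pi'$ of $G'(F)$ *invariant* if $\mathfrak S_3$ fixes its class. It then extends to $G'(F)\rtimes\mathfrak S_3$, because $H^2(\mathfrak S_3,\mathbb C^\times)=0$. Both extensions have the same character $\widetilde{\pi'}$ on the coset $G'(F)\theta$. We extend $\pi'\mapsto\widetilde{\pi'}$ linearly.

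A *parameter* is an Arthur parameter $\psi:W_F\times\mathrm{SL}_2\times\mathrm{SL}_2\to\widehat G$, with the Arthur $\mathrm{SL}_2$ last. We use the following notation.

- $s_\psi=\psi(1,1,-1)$.
- $\widehat\psi$ is $\psi$ with the two $\mathrm{SL}_2$ factors exchanged. We call $\psi$ *co-tempered* if $\widehat\psi$ is tempered.
- $\psi_0$ is the composite of $\psi$ with $\widehat G\to\mathrm{SO}_8(\mathbb C)$.
- $A_\psi=\pi_0\,\mathrm{Cent}(\psi,\widehat G)$ and $A'_\psi=\pi_0\big(\mathrm{Cent}(\psi,\widehat G')/Z(\widehat G')\big)$.
- $e(\psi)=1$ if $\psi(W_F)$ is abelian, and $e(\psi)=-1$ otherwise.

Let $x$ be a semisimple element of $\widehat G$, or of $\widehat G'\theta$, that commutes with $\psi$. Its centralizer in $\widehat G$, respectively $\widehat G'$, is connected of rank 2 and contains the image of $\psi$. It is dual to a split endoscopic group $H_x$, which is $G_2$ or of type A (tori included). Let $\mathrm{Tran}_x$ be the spectral transfer from $H_x$, normalized as in [T1]. For $H$ of type A, let $S^H_\psi$ be the usual stable character, obtained by restriction from general linear groups.

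Given a finite set $\Pi_\psi\subset\mathrm{Irr}\,G(F)$ with labels $\rho_\pi\in\mathrm{Irr}A_\psi$, and a Xu packet $\Pi'_\psi$ of $G'$ (see §2.4), put
$$\Theta_{\psi,s}=\sum_{\pi\in\Pi_\psi}\mathrm{tr}\rho_\pi(ss_\psi)\,\pi,\qquad S^G_\psi=\Theta_{\psi,1},\qquad \Theta'_{\psi,s}=\sum_{\pi'\in\Pi'_\psi}\langle ss_\psi,\pi'\rangle\,\pi'.$$
The ordinary and twisted character identities are
$$\Theta_{\psi,s}=\mathrm{Tran}_s\,S_\psi^{H_s},\tag{E}$$
$$\widetilde{\Theta'_{\psi,s}}=\mathrm{Tran}_{s\theta}\,S_\psi^{H_{s\theta}}.\tag{E$'$}$$
Write $\widehat\pi$ for the Aubert dual of $\pi$, and $D$ for the signed Aubert involution (§2.2).

**Theorem.** *Let $\psi$ be a non-tempered parameter.*

1. *Exactly one Xu packet $\Pi'_\psi$ over $\psi_0$ consists of invariant representations.*
2. *There is a finite set $\Pi_\psi$, with a surjection $\pi\mapsto\rho_\pi$ onto $\mathrm{Irr}A_\psi$, such that $S^G_\psi$ is stable and all the identities* (E) *and* (E′) *hold.*
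3. *Aubert duality carries $\Pi_\psi$ onto $\Pi_{\widehat\psi}$, and $\Pi'_\psi$ onto $\Pi'_{\widehat\psi}$.*
4. *If $\psi$ is co-tempered, then $\pi\mapsto\rho_\pi$ is bijective and $S^G_\psi=e(\psi)\,DS^G_{\widehat\psi}$.*
5. *Identity* (E′) *at $s=1$ determines $S^G_\psi$ among stable virtual characters, and hence determines $\Pi_\psi$.*

This contains [T2, Theorem 12.3] and the further assertions of the main theorem in the introduction of [T2]. We also obtain its extension to complementary series (§5.5), and we check that our packets are the ones listed there (§6).

### 1.3. What is new

The theorem is Takanashi's, and our contribution is the proof.

The proof in [T2] runs through nine families of parameters. To identify the packets of $G'$, it uses:

- Mœglin's explicit parametrization of Arthur packets;
- composition series for orthogonal groups due to Ban–Jantzen and Muić;
- Xu's characterizations of his packets by stability and by infinitesimal characters.

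It also uses Qin's tables of Aubert duals for $G_2$ and the duality theory of [CK] for disconnected groups. We use none of these results. Three observations replace them.

- **There is only one sign.** For a co-tempered $\psi$, duality produces the sign $e(\psi)$ on every group involved (Lemma 2). So all co-tempered parameters are treated together, and no Aubert dual is computed.
- **Triality recognizes Xu packets.** If the members of a set are invariant and restrict to Arthur's packet of $\mathrm{SO}_8$, then the set is a Xu packet (Lemma 3).
- **The remaining packets come from $\mathrm{PGL}_2$.** The relation $\mathbf 1=\mathrm{Ind}-\mathrm{St}$, together with multiplicity one, determines them (§5.2).

The use of Aubert duality to build packets goes back to [H] and [Ar, §7.1]; see also [AGIKMS]. It was proposed for $G_2$ in [LLS] and carried out in [T2]. Triality is used to select among Xu's tempered packets in [GS2, T0]. The expression "standard module minus tempered character" of §5.2 also appears in [T2, §10].

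## 2. Results used

No result of [T2] is used.

### 2.1. Subgroups of $\widehat G$

We follow [GS1, §2.7]. Let $\mathrm{SL}_{2,l}$ and $\mathrm{SL}_{2,s}$ be commuting long-root and short-root subgroups. They have the same center $\{1,z\}$, and they generate $\mathrm{Cent}(z,\widehat G)=\mathrm{SO}_4(\mathbb C)$. Thus $H_z=H_{z\theta}=\mathrm{SO}_4$.

A nontrivial map $\mathrm{SL}_2\to\widehat G$ is principal, subregular, long-root or short-root. Its centralizer is, respectively, $1$, $\mathfrak S_3$, $\mathrm{SL}_{2,s}$ or $\mathrm{SL}_{2,l}$. The first two maps kill $-1$. The diagonal of $\mathrm{SL}_{2,l}\times\mathrm{SL}_{2,s}$ is subregular.

Let $P$ and $Q$ be the maximal parabolic subgroups of $G$ whose dual Levi subgroups contain $\mathrm{SL}_{2,l}$ and $\mathrm{SL}_{2,s}$ respectively. Their Levi subgroups $M_P$, $M_Q$ are isomorphic to $\mathrm{GL}_2$. For $R\in\{P,Q\}$ and a character $\mu$ of $F^\times$, put
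$$I_R(\mu)=\mathrm{Ind}_R^G(\mathrm{St}\otimes\mu\circ\det).$$
Write $\nu=|\cdot|_F$.

### 2.2. Duality

Put $D=\sum(-1)^{\dim A_M}\,\mathrm{Ind}_M\circ\mathrm{Jac}_M$. The sum is over standard Levi subgroups $M$, and $A_M$ is the split center of $M$. By [Au],
$$D\pi=\varepsilon(\pi)\widehat\pi,\qquad\varepsilon(\pi)=(-1)^{\dim A_M},$$
where $M$ carries the cuspidal support of $\pi$. The operator $D$ commutes with parabolic induction and with pullback along central isogenies.

On $G'(F)\theta$, define $D^\theta$ by the same sum over $\theta$-stable $M$, with signs $(-1)^{\dim A_M^\theta}$.

**(D1)** $D$ preserves stability and commutes with ordinary transfer. Also $D^\theta\,\mathrm{Tran}_{s\theta}=\mathrm{Tran}_{s\theta}\,D$. See [H] and [X1, Appendix A].

**(D2)** Let $H$ be split of type A, or $H=\mathrm{SO}_8$. For any Arthur parameter $\xi$ of $H$, one has $DS^H_\xi=\pm S^H_{\widehat\xi}$. If $\xi$ is tempered, the sign is $(-1)^r$, where $r$ is the rank of $\mathrm{Cent}(\xi(W_F),\widehat H)$.

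Equivalently, $r=\dim A_M$ for the smallest Levi subgroup $M$ through which the infinitesimal character factors. In type A, (D2) is the duality between generalized Steinberg and Speh representations. For $\mathrm{SO}_8$ it comes from twisted transfer to $\mathrm{GL}_8$; see [X1, Appendix A], [AGIKMS, §4.4] and [LLS, (1.3)].

### 2.3. Arthur's packets

Representations of $\mathrm{SO}_8(F)$ are taken modulo $\theta_0$. The packets $\Pi_{\psi_0}$ satisfy the ordinary character identities [Ar, Theorem 2.2.1] and are multiplicity free [Mo]. We also use three general properties.

**(A1)** $\Pi_{\psi_0}$ contains the L-packet attached to $\psi_0$, and $\langle s_\psi,\cdot\rangle=1$ on that L-packet [Ar, Proposition 7.4.1].

**(A2)** In the expansion of the stable character of $\Pi_{\psi_0}$ in standard modules, the coefficients are constant on L-packets [Ar, (2.2.12)].

**(A3)** Tempered packets are compatible with parabolic induction, and the member with trivial label is generic [Ar, §2.4, Proposition 8.3.2]. Two tempered representations with the same cuspidal support have the same infinitesimal character, and so lie in the same packet [X3, §3, Corollary 5.5].

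### 2.4. Xu's packets

Let $\mathrm{res}$ denote pullback along $\mathrm{SO}_8(F)\to G'(F)$. A *twist* of $\pi'$ is a representation $\pi'\otimes(\omega\circ\mathrm{sim})$, where $\omega^2=1$ and $\mathrm{sim}$ is the similitude character. By Clifford theory, two irreducible representations whose restrictions share a constituent are twists of each other.

Xu [X3, Theorem 1.1] constructs a set of irreducible representations of $G'(F)$, modulo $\theta_0$, whose restrictions add up to $\sum_{\tau\in\Pi_{\psi_0}}\tau$. The twists of this set are the *Xu packets* over $\psi_0$. Their labels $\langle\cdot,\pi'\rangle$ are Arthur's labels, restricted to $A'_\psi$. The same holds for the ordinary endoscopic groups of $G'$, and:

**(X1)** On $\theta_0$-invariant test functions, $\Theta'_{\psi,s}$ is the transfer of the stable character of a Xu packet of the endoscopic group attached to $s$ [X3, Theorem 1.1(3)].

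**(X2)** For tempered $\psi$, the labels give a bijection from the packet onto $\mathrm{Irr}A'_\psi$ [X2, Proposition 4.4].

### 2.5. Tempered packets of $G_2$

**(T)** For tempered $\varphi$, there is a Xu packet $\Pi'_\varphi$ of invariant representations. With the Gan–Savin packet $\Pi_\varphi\cong\mathrm{Irr}A_\varphi$, the character $S^G_\varphi$ is stable, and (E) and (E′) hold [T1, Theorem 31.1].

The identities are stated in [T1] for elliptic representatives $x$. By the usual descent to Levi subgroups, their right sides depend only on the connected component of $x$.

The next two facts belong to the description of the tempered packets in [GS1, §3] and [GS2], which rests on [Mu].

**(G1)** Let $\varphi$ be tempered and nontrivial on $\mathrm{SL}_2$.

- If $\varphi(W_F)$ is abelian, every member of $\Pi_\varphi$ is supercuspidal or is supported on the torus.
- Otherwise, the member with trivial label is supported on a maximal Levi subgroup. There is another member only when $\varphi(\mathrm{SL}_2)$ is a root subgroup. In that case $A_\varphi=\{1,z\}$ and the other member is supercuspidal.

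**(G2)** Let $\varphi(\mathrm{SL}_2)$ be subregular, and let $W_F$ map to $\{1,z\}$ by a character $\chi$.

- If $\chi=1$, then $A_\varphi=\mathfrak S_3$ and $\Pi_\varphi=\{g,d,c\}$. The labels are the trivial, two-dimensional and sign representations.
- If $\chi\ne1$, then $A_\varphi=\{1,z\}$ and $\Pi_\varphi=\{g,c\}$, with trivial and sign labels. In this case put $d=0$.

In both cases $c$ is supercuspidal, and $I_Q(\chi\nu^{1/2})=J_Q+g+d$, where $J_Q$ is the Langlands quotient.

## 3. Parameters

In this section all parameters are nontrivial on $\mathrm{SL}_2\times\mathrm{SL}_2$. Write $[n]$ for the $n$-dimensional irreducible representation of either $\mathrm{SL}_2$.

By §2.1, a non-tempered parameter is either co-tempered or *mixed*. In the mixed case the two $\mathrm{SL}_2$ factors map onto the two root subgroups, and $W_F$ maps to $\{1,z\}$ by a character $\chi$.

We write $\psi=(\psi_l,\psi_s)$ when $\psi$ lifts to $\mathrm{SL}_{2,l}\times\mathrm{SL}_{2,s}$. Then
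$$\psi_0=(\psi_l\otimes\psi_s)\oplus(\psi_s\otimes\psi_s),$$
and $z$ acts by $-1$ on the first summand and by $1$ on the second.

**Lemma 1.** *If $\psi=(\psi_l,\psi_s)$ with $\psi_l$ and $\psi_s$ irreducible, then $A'_\psi=\{1,z\}$ has order two. Otherwise $A'_\psi=1$.*

*Proof.* Each component of $\mathrm{Cent}(\psi_0,\mathrm{SO}_8)$ contains an element acting by $-1$ on $V$ and by $1$ on $V^\perp$. Here $V$ is an even-dimensional sum of distinct orthogonal irreducible summands of $\psi_0$, and the component determines $V$ up to isomorphism. The lifts of this element to $\mathrm{Spin}_8$ commute with $\psi$ exactly when $\det V=1$.

Suppose $\psi_l$ and $\psi_s$ are irreducible. Then $\psi_s\otimes\psi_s$ has finite centralizer in $\mathrm{SO}_4$. So it is multiplicity free and has no two-dimensional summand of determinant 1. Moreover, either $\psi_l\otimes\psi_s$ is irreducible, or $\psi_0=(\chi[3]+\chi)+([3]+1)$ with $\chi^2=1$. In both cases the condition $\det V=1$ leaves only the components of $\pm1$ and $\pm z$. Neither $z$ nor $-z$ lies in the identity component.

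In all other cases $\psi_0$ is one of
$$[7]+1,\qquad \chi[3]+\chi^{-1}[3]+1+1,\qquad \tau[3]+\det\tau+1,$$
$$\mu[2]+\mu^{-1}[2]+[3]+1,\qquad \mu[2]+\mu^{-1}[2]+\mu^2+\mu^{-2}+1+1.\tag{1}$$
Here $\chi$ has order 3, $\tau$ is two-dimensional with image $\mathfrak S_3$, and $\mu$ is a unitary character. In each case the condition $\det V=1$ leaves only the components of $\pm1$. ∎

**Lemma 2.** *Let $\varphi$ be tempered. Let $H$ be one of the groups $H_x$, or $\mathrm{SO}_8$, or, when $z$ commutes with $\varphi$, the endoscopic group $\mathrm{SO}_4\times\mathrm{SO}_4$ attached to $z$. Then the rank $r$ of $\mathrm{Cent}(\varphi(W_F),\widehat H)$ satisfies $(-1)^r=e(\varphi)$.*

*Proof.* First take $H=H_x$. The centralizer contains $\varphi(\mathrm{SL}_2)$, so $r$ is 1 or 2. We have $r=2$ exactly when $\varphi(W_F)$ lies in a maximal torus of $\widehat H$. This forces $\varphi(W_F)$ to be abelian.

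Conversely, suppose $\varphi(W_F)$ is abelian. By §2.1 it lies in $\mathfrak S_3$ or in an $\mathrm{SL}_2$, so its Zariski closure embeds in $\mathbb C^\times$. The closure is therefore generated, as an algebraic group, by one semisimple element. Hence it lies in a maximal torus of the connected group $\widehat H$.

For the other two groups, note that $\mathrm{Lie}\,\widehat G'=\mathrm{Lie}\,\widehat G\oplus\mathbb C^7\oplus\mathbb C^7$ as a $\widehat G$-module. So the centralizers in $\widehat G$ and in $\widehat G'$ of any subgroup of $\widehat G$ have dimensions of the same parity. The dimension and rank of a reductive group also have the same parity. Apply this to $\varphi(W_F)$ and to $\langle\varphi(W_F),z\rangle$, and use the cases $x=1$ and $x=z$. ∎

## 4. Three lemmas on triality

**Lemma 3.**

(a) *If an irreducible representation of $G'(F)$ and one of its twists are both fixed by $\theta$, they are isomorphic. Hence distinct invariant representations have disjoint restrictions.*

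(b) *Let $\psi$ be as in §3. Let $\Pi'$ be a set of $|A'_\psi|$ invariant representations whose restrictions add up to $\Pi_{\psi_0}$. Then $\Pi'$ is a Xu packet. No other Xu packet over $\psi_0$ consists of invariant representations.*

*Proof.* (a) Let $\pi'$ and $\pi'\otimes\omega_0$ be the two representations, and put $\omega_i=\omega_0\circ\theta^i$. These quadratic characters factor through $H^1(F,Z(\mathrm{Spin}_8))$. Since $1+\theta+\theta^2$ kills $Z(\mathrm{Spin}_8)$, we have $\omega_1\omega_2=\omega_0$. Invariance under $\theta$ gives $\pi'\otimes\omega_1\cong\pi'\otimes\omega_2$. Hence $\pi'\cong\pi'\otimes\omega_0$.

(b) Any Xu packet is obtained by twisting each member of $\Pi'$, possibly by different characters. Uniqueness follows from (a), and existence is clear if $|\Pi'|=1$. By Lemma 1 we may assume that $|\Pi'|=2$ and that $\psi=(\psi_l,\psi_s)$ with both parts irreducible. Let $\sigma_l,\sigma_s$ be the corresponding irreducible representations of $\mathrm{PGL}_2(F)$.

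The element $z$ defines an endoscopic group $H'$ of $G'$, with dual group $\mathrm{SL}_2^4/\{\pm1\}$. One factor is $\mathrm{SL}_{2,l}$. The other three contain $\mathrm{SL}_{2,s}$ diagonally and are permuted by $\mathfrak S_3$. Let $\sigma$ be the pullback of
$$\sigma_l\boxtimes\sigma_s\boxtimes\sigma_s\boxtimes\sigma_s$$
along $H'\to\mathrm{PGL}_2^4$.

One of $\sigma_l,\sigma_s$ is a character or a twisted Steinberg representation, and so is irreducible under $\mathrm{SL}_2(F)$. Also $H'(F)$ surjects onto the product of any three factors $\mathrm{PGL}_2(F)$. Hence $\sigma$ is irreducible. Its restriction to $\mathrm{SO}_4\times\mathrm{SO}_4$ is the sum of Arthur's packet. So each Xu packet of $H'$ over this parameter consists of one twist of $\sigma$.

Transfer commutes with twisting. By (X1), some Xu packet $\{\pi'_1,\pi'_2\}$ therefore satisfies
$$\pm\pi'_1\pm\pi'_2=\mathrm{Tran}_{H'}^{G'}\sigma$$
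on $\theta_0$-invariant functions. The right side is fixed by $\mathfrak S_3$, because $\mathfrak S_3$ fixes $z$, $\sigma$ and the Whittaker datum. The left side is fixed by $\theta_0$, because twists of invariant representations are. So the equality holds on all test functions.

It follows that $\theta$ permutes the two-element set $\{\pi'_1,\pi'_2\}$. Having order 3, it fixes both elements. By (a), this set is $\Pi'$. ∎

The next lemma is a special case of results in [CK]. It has a direct proof because $\theta$ has odd order.

**Lemma 4.** *If $V$ is a linear combination of invariant representations, then so is $DV$, and $D^\theta\widetilde V=\widetilde{DV}$.*

*Proof.* Let $\pi'$ be invariant, and let $\Delta$ be the set of simple roots. Aubert's resolution [Au, Théorème 3.6, Corollaire 3.9] is an exact sequence
$$0\to C^0\to\dots\to C^k\to\widehat{\pi'}\to0,\qquad C^j=\bigoplus_{|\Delta\smallsetminus J|=j}\mathrm{Ind}_{M_J}\mathrm{Jac}_{M_J}\pi'\otimes\textstyle\bigwedge^j\mathbb C^{\Delta\smallsetminus J},$$
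where $(-1)^k=\varepsilon(\pi')$. Its maps are natural. So an extension of $\pi'$ to $G'(F)\rtimes\mathfrak S_3$ makes the whole sequence equivariant, including the cokernel $\widehat{\pi'}$.

Take the alternating sum of the characters on $G'(F)\theta$. Only $\theta$-stable subsets $J$ contribute. For these, $\theta$ is an even permutation of $\Delta\smallsetminus J$, so it acts trivially on $\bigwedge^j$. Its orbits have size 1 or 3, so $j\equiv\dim A_{M_J}^\theta\pmod 2$. This gives $D^\theta\widetilde{\pi'}=\varepsilon(\pi')\widetilde{\widehat{\pi'}}$. ∎

For $R\in\{P,Q\}$, let $M'_R$ be the standard Levi subgroup of $G'$ dual to $\mathrm{Cent}(Z(\widehat M_R),\widehat G')$. It is stable under $\mathfrak S_3$. A character $\mu$ of $F^\times$ gives a map $W_F\to Z(\widehat M_R)$, and hence an $\mathfrak S_3$-invariant character $\mu'$ of $M'_R(F)$. Put
$$I'_R(\mu)=\mathrm{Ind}_{M'_R}^{G'}(\mathrm{St}\otimes\mu').$$
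This carries a natural action of $\mathfrak S_3$. Let $\widetilde I'_R(\mu)$ be its character on $G'(F)\theta$.

**Lemma 5.** *Suppose $x$ centralizes $\widehat M_R$, so that $M_R$ is a Levi subgroup of $H_x$. Then*
$$\mathrm{Tran}_x\,\mathrm{Ind}_{M_R}^{H_x}(\mathrm{St}\otimes\mu\circ\det)=\begin{cases}I_R(\mu)&\text{if }x\in\widehat G,\\ \widetilde I'_R(\mu)&\text{if }x\in\widehat G'\theta.\end{cases}$$

*Proof.* First let $\mu$ be unitary with $\mu^4\neq1$. Then $I_R(\mu)$ is irreducible [GS1, §3], and it forms a tempered packet $\Pi_\varphi$. The parameter $\varphi_0$ is one of the last two in (1), and its component group in $\mathrm{SO}_8/\{\pm1\}$ is trivial. By (A3), $\mathrm{res}\,I'_R(\mu)$ is irreducible and forms $\Pi_{\varphi_0}$. By Lemma 3, $\Pi'_\varphi=\{I'_R(\mu)\}$. The assertion is now (T).

For general $\mu$, replace $\mu$ by $\mu\nu^t$. On a fixed test function, both sides are Laurent polynomials in $q^t$, where $q$ is the size of the residue field. They agree at infinitely many values of $q^t$, so they agree everywhere. ∎

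## 5. Proof of the theorem

Sections 5.1–5.3 prove assertions 1–4, and §5.4 proves assertion 5.

### 5.1. Co-tempered parameters

Let $\varphi=\widehat\psi$ be tempered, and put $e=e(\psi)$. Define
$$\Pi_\psi=\{\widehat\pi:\pi\in\Pi_\varphi\},\qquad\rho_{\widehat\pi}=\rho_\pi.$$
This labelling is bijective.

We claim that $\rho_\pi(s_\psi)$ is the scalar $e\,\varepsilon(\pi)$ for every $\pi\in\Pi_\varphi$.

- Suppose $e=1$. Then $\varepsilon(\pi)=1$ by (G1). For a principal or subregular $\mathrm{SL}_2$ we have $s_\psi=1$. For a root $\mathrm{SL}_2$, the centralizer of $\varphi$ is $\mathbb C^\times$ or $\mathrm{SL}_2$, so $A_\varphi=1$.
- Suppose $e=-1$. By (G1), the member with trivial label has $\varepsilon=-1$. If there is another member, then $s_\psi=z$, and that member has $\rho(z)=-1$ and $\varepsilon=1$.

The claim gives
$$D\Theta_{\varphi,s}=e\,\Theta_{\psi,s}.\tag{2}$$
In particular $S^G_\psi=e\,DS^G_\varphi$, which is stable by (D1). Combining this with (D2) and Lemma 2, we get
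$$DS^H_\varphi=e\,S^H_\psi\tag{3}$$
for every group $H$ in Lemma 2.

Now consider $G'$. By Lemma 1, each element of $A'_\psi$ is represented by $s=1$ or $s=z$. Apply (3) with $H=\mathrm{SO}_8$ or $\mathrm{SO}_4\times\mathrm{SO}_4$ respectively. Arthur's identities and (D1) give
$$\mathrm{res}\,D\Theta'_{\varphi,s}=e\sum_{\tau\in\Pi_{\psi_0}}\langle ss_\psi,\tau\rangle\,\tau .$$
So the duals of the members of $\Pi'_\varphi$ are invariant representations whose restrictions add up to $\Pi_{\psi_0}$. By (X2) there are $|A'_\psi|$ of them. By Lemma 3 they form the unique invariant Xu packet $\Pi'_\psi$, and
$$D\Theta'_{\varphi,s}=e\,\Theta'_{\psi,s}.\tag{4}$$

Finally, apply $D$ to (E) for $\varphi$, and $D^\theta$ to (E′) for $\varphi$. By (D1), Lemma 4 and (2)–(4), we obtain (E) and (E′) for $\psi$, with both sides multiplied by $e$.

### 5.2. Mixed parameters with long-root Arthur $\mathrm{SL}_2$

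For any mixed parameter, $s_\psi=z$. The centralizers of $\psi$ in $\widehat G$ and $\widehat G'$ are $\{1,z\}$ and $Z(\widehat G')\times\{1,z\}$. Since $1-\theta$ is bijective on $Z(\widehat G')$, up to conjugacy we need only consider $x\in\{1,z,\theta,z\theta\}$.

Let $\psi=([2],\chi[2])$, with the Arthur factor mapping to $\mathrm{SL}_{2,l}$. Let $\varphi(w,y)=\psi(w,y,y)$, which is the tempered parameter of (G2). Put
$$\mu=\chi\nu^{1/2},\qquad I=I_Q(\mu),\qquad I'=I'_Q(\mu).$$

The character $S^{\mathrm{SO}_4}_\psi$ is pulled back from the representation $\mathbf 1\boxtimes(\mathrm{St}\otimes\chi)$ of $\mathrm{PGL}_2(F)^2$. Substituting $\mathbf 1=\mathrm{Ind}(\nu^{1/2})-\mathrm{St}$ in the first factor gives, for $H=\mathrm{SO}_4$,
$$S^H_\psi=\mathrm{Ind}_{M_Q}^H(\mathrm{St}\otimes\mu\circ\det)-S^H_\varphi.\tag{5}$$
We show that the same relation holds on $G$ and on $G'$.

**The group $G$.** By (G2), $\Theta_{\varphi,1}=g+2d+c$ and $\Theta_{\varphi,z}=g-c$. Hence
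$$I-\Theta_{\varphi,1}=J_Q-(d+c),\qquad I-\Theta_{\varphi,z}=J_Q+(d+c).$$
Let $\Pi_\psi$ consist of $J_Q$, with trivial label, and the constituents of $d+c$, with nontrivial label. Both labels occur, and
$$\Theta_{\psi,s}=I-\Theta_{\varphi,s}\qquad(s=1,z).\tag{6}$$
Thus (5) also holds for $H=G$. Characters induced from $\mathrm{GL}_2$ are stable, so $S^G_\psi$ is stable.

**The group $G'$.** By Lemma 1 and (X2), $\Pi'_\varphi=\{\pi'_+,\pi'_-\}$ with $\langle z,\pi'_\pm\rangle=\pm1$. Make the substitution used for (5) in the first factor of $\mathrm{SO}_4\times\mathrm{SO}_4$, and transfer to $\mathrm{SO}_8$. Ordinary transfer commutes with induction from the common Levi subgroup $\mathrm{GL}_2\times\mathrm{SO}_4$. So Arthur's identity at $z$ reads
$$\sum_{\tau\in\Pi_{\psi_0}}\tau=\mathrm{res}\,(I'-\pi'_++\pi'_-).\tag{7}$$

Let $J'$ be the Langlands quotient of $I'$. It is invariant. We claim that
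$$I'=J'+\pi'_+.\tag{8}$$

First, every other constituent of $I'$ is tempered. Indeed, the standard module
$$\mathrm{res}\,I'=(\mathrm{St}_{\mathrm{GL}_2}\otimes\chi\nu^{1/2})\rtimes\mathrm{St}_{\mathrm{SO}_4}$$
has Langlands exponent $(\frac12,\frac12,0,0)$, of squared length $\frac12$. Its other constituents have strictly shorter exponents [BW, XI.2.13]. Its cuspidal support $(\chi\nu,\chi,\nu,1)$ has integral exponents. A non-tempered constituent therefore has in its Langlands data a twisted Steinberg representation of some $\mathrm{GL}_n$, with exponent $a\ne0$ and $a+\frac{n-1}2\in\mathbb Z$. This alone contributes $na^2\ge\frac12$ to the squared length. So the Langlands quotient is the only non-tempered constituent.

The left side of (7) has nonnegative coefficients, so some twist of $\pi'_+$ occurs in $I'$. By (A3), every tempered constituent of $I'$ is then a twist of $\pi'_+$ or $\pi'_-$. The left side of (7) is multiplicity free, so no twist of $\pi'_-$ occurs. Twists of $\pi'_+$ are generic by (A3), and $I'$ has exactly one generic constituent, counted with multiplicity [R].

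Thus $I'$ has length two. Its constituent $I'-J'$ is an invariant twist of $\pi'_+$, and so equals $\pi'_+$ by Lemma 3(a). This proves (8).

By (7), (8) and Lemma 3(b), the unique invariant Xu packet is $\Pi'_\psi=\{J',\pi'_-\}$. By (A1),
$$\Theta'_{\psi,1}=J'\pm\pi'_-=I'-\pi'_+\pm\pi'_-.$$
By (A2), the sign is minus. Therefore
$$\Theta'_{\psi,s}=I'-\Theta'_{\varphi,s}\qquad(s=1,z).\tag{9}$$
The group $\mathfrak S_3$ preserves the composition series of $I'$, so $\widetilde I'_Q(\mu)=\widetilde{J'}+\widetilde{\pi'_+}$.

By (5), (6) and (9), each identity (E) or (E′) for $\psi$ is the identity of Lemma 5 minus the corresponding identity for $\varphi$.

### 5.3. Mixed parameters with short-root Arthur $\mathrm{SL}_2$

These are the parameters $\widehat\psi$, with $\psi$ as in §5.2. All members of $\Pi_\psi$ and $\Pi'_\psi$ have $\varepsilon=1$. For $\pi'_-$ this follows from (4), applied to the subregular parameter $\varphi$. The other members are supercuspidal or supported on the torus.

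By (D2), $DS^{\mathrm{SO}_8}_\psi=b\,S^{\mathrm{SO}_8}_{\widehat\psi}$ for a sign $b$. Lemma 3 shows that the duals of $J'$ and $\pi'_-$ form the unique invariant Xu packet $\Pi'_{\widehat\psi}$, and that
$$D\Theta'_{\psi,1}=b\,\Theta'_{\widehat\psi,1},\qquad D\Theta'_{\psi,z}=\Theta'_{\widehat\psi,z}.$$
Define $\Pi_{\widehat\psi}=\{\widehat\pi:\pi\in\Pi_\psi\}$ and $\rho_{\widehat\pi}(z)=b\,\rho_\pi(z)$. Both labels occur, and the same two formulas hold on $G$. In particular $S^G_{\widehat\psi}$ is stable. Also $DS^{\mathrm{SO}_4}_\psi=S^{\mathrm{SO}_4}_{\widehat\psi}$, because $D(\mathbf 1\boxtimes\mathrm{St})=\mathrm{St}\boxtimes\mathbf 1$.

Applying $D$ and $D^\theta$ to the identities for $\psi$ now gives those for $\widehat\psi$, by (D1) and Lemma 4.

### 5.4. Uniqueness

Every member of $\Pi_\psi$ occurs in $S^G_\psi$, with coefficient $\pm\dim\rho_\pi$. So it suffices to show that $\mathrm{Tran}_\theta$ is injective on stable virtual characters $S$.

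The Weyl group of $G$ is the group $W^\theta$ of $\theta$-fixed points in the Weyl group of $G'$. So a strongly regular $\gamma\in G'(F)\theta$ has at most one stable class of norms $\delta$. By the Weyl integration formula, $(\mathrm{Tran}_\theta S)(\gamma)$ is a nonzero multiple of $S(\delta)$. It remains to show that every sufficiently regular $\delta\in G(F)$ is a norm.

By [KS, Lemma 3.3.B], the maximal torus containing $\delta$ is admissibly identified over $F$ with $T/U$. Here $T$ is a $\theta$-stable maximal torus of $G'$ and $U=(1-\theta)T$. The image of $t\in T(F)$ is a norm of $t\theta$. So we must show that the cokernel $C$ of $T(F)\to(T/U)(F)$ is trivial.

The map $t\mapsto t\,\theta(t)\,\theta^2(t)$ from $T/U$ to $T$ lifts the cube map. Hence 3 kills $C$.

The two simple reflections of $W^\theta$ act on $X_*(U)$ by $1$ and $-1$. So $U$ splits over an extension of degree at most 2. Hence 2 kills $H^1(F,U)$, which contains $C$.

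Thus $C=1$, and the theorem is proved. ∎

### 5.5. Complementary series

In [T2, §9] one also allows $\psi$ to be $[2]$ on one root subgroup and $\mu\oplus\mu^{-1}$ on the other, where $\mu=\chi\nu^t$, $\chi^2=1$ and $0<t<\frac12$. Both component groups are then trivial. The packet of $G$ is $\mathrm{Ind}_R^G(\mu\circ\det)$, which is stable, and is irreducible by [GS1, Propositions 3.1, 3.2]. Its lift to $G'$ is $\mathrm{Ind}_{M'_R}^{G'}\mu'$, with the natural action of $\mathfrak S_3$.

For unitary $\mu$ with $\mu^4\ne1$, these two representations are the duals of $I_R(\mu)$ and $I'_R(\mu)$. So §5.1 proves (E) and (E′) for them. As in Lemma 5, the identities then hold for every $\mu$.

## 6. The packets by name

This section is needed only for comparison with the lists in [T2]. On $G'$, assertion 1 already identifies the packets. On $G$, we read off the duals from Muić's composition series [Mu, §4], recalled in [GS1, Propositions 3.1, 3.2].

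Let $\varphi$ be tempered and subregular, with $W_F$ acting through a character $\chi$ of order at most 3. Let $g$ be the generic member of $\Pi_\varphi$, and let $K$ be the Langlands quotient attached to $\widehat\varphi$. Put $I_R=I_R(\chi\nu^{1/2})$, with Langlands quotient $J_R$. Then $DI_R=\mathrm{Ind}_R^G(\chi\nu^{1/2}\circ\det)$, and the constituents are as follows.

| $\chi$ | $I_P$ | $I_Q$ | $DI_P$ | $DI_Q$ |
|---|---|---|---|---|
| trivial | $g+J_P+J_Q$ | $g+d+J_Q$ | $K+d+J_Q$ | $K+J_P+J_Q$ |
| order 2 | $g+J_P$ | $g+J_Q$ | $K+J_Q$ | $K+J_P$ |

In the first row, $J_Q$ is the only constituent common to all four entries, so it is self-dual. It follows that $\widehat g=K$ and $\widehat d=J_P$. The second row gives $\widehat g=K$ and $\widehat{J_Q}=J_P$. For $\chi$ of order 3, $g$ is the only common constituent of the modules $I_P$ for $\chi$ and $\chi^{-1}$, and $K$ is the only common constituent of their duals. So again $\widehat g=K$.

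When $\varphi(W_F)$ is non-abelian, the generic member $\delta$ is one of the two constituents of a standard module $I$, induced from a supercuspidal representation of $\mathrm{GL}_2$. The definition of $D$ gives $D\delta=\delta-I$. So $\widehat\delta$ is the Langlands quotient of $I$.

It remains to find the sign $b$ of §5.3. For $\psi$ as in §5.2, the table gives
$$DS^G_\psi=\begin{cases}J_Q-J_P-c=-I_P+2I_Q-S^G_\varphi&\text{if }\chi=1,\\ J_P-c=I_P-S^G_\varphi&\text{if }\chi\ne1.\end{cases}$$
Apply $\mathrm{Tran}_\theta$, and take the coefficient of $\widetilde{J'_P}$, where $J'_P$ is the Langlands quotient of $I'_P(\chi\nu^{1/2})$. The restriction of $J'_P$ lies in the L-packet attached to $\widehat\psi_0$, so by (A1) the left side contributes $b$. By Lemma 5, (8) and (T), the right side contributes $-1$ if $\chi=1$, and $1$ otherwise. So $b=-1$ exactly when $\chi=1$.

The resulting packets are as follows. Here $\tau$ is the supercuspidal representation of $\mathrm{GL}_2(F)$ defined by $\psi|_{W_F}$, and $J_R(\cdot)$ denotes a Langlands quotient.

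| $\psi$ | Trivial label | Other members |
|---|---|---|
| principal | $\mathbf 1$ | none |
| subregular, abelian Weil image | $K$ | the supercuspidal members of $\Pi_{\widehat\psi}$, and $J_P$ if $\chi=1$ |
| subregular, Weil image $\mathfrak S_3$ | $J_Q(\tau\nu)$ | none |
| long (resp. short) root, non-abelian Weil image | $J_Q(\tau\nu^{1/2})$ (resp. $J_P(\tau\nu^{1/2})$) | the supercuspidal member of $\Pi_{\widehat\psi}$ |
| long (resp. short) root, co-tempered, abelian Weil image | $\mathrm{Ind}_P(\mu\circ\det)$ (resp. $\mathrm{Ind}_Q(\mu\circ\det)$) | none |
| mixed, long root | $J_Q$ | $c$, and $d$ if $\chi=1$ |
| mixed, short root, $\chi\neq1$ | $J_P$ | $c$ |
| mixed, short root, $\chi=1$ | $J_P$ and $c$ | $J_Q$ |

These are the packets and labels of [T2, §§6–11].
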